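\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\VC}{\mathit{VC}}
\newcommand{\ISA}{\mathit{ISA}}

\title{Klauck's Ne\v ciporuk bounds by counting:\\
a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klauck's extension of the Ne\v ciporuk method has two main theorems with substantial proofs, one for limited nondeterminism and one for quantum formulae. We prove the first in a stronger form, using only the pigeonhole principle and the inequality of the arithmetic and geometric means. The second turns out to be false. The indirect storage access function, claimed to need quantum formulae of size $\Omega(n^2/\log n)$, has bounded error quantum formulae of size $O(n^2/\log^2 n)$ and Las Vegas quantum formulae of size $O(n^2\log\log n/\log^2 n)$. By elementary counting we prove the quantum theorem with the loss of one logarithmic factor. This loss is optimal for bounded error, and optimal up to a factor $\log\log n$ in the Las Vegas case.
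\end{abstract}

\section{Introduction}

Ne\v ciporuk \cite{N66} bounded the size of a Boolean formula from below by splitting the variables into blocks and counting the subfunctions on each block. Klauck \cite{K} read this count as a one-way communication complexity, and so carried the method over to probabilistic, nondeterministic and quantum formulae. His probabilistic results already have short proofs, and we do not revisit them. The technical weight of \cite{K} lies in the other two cases. Statement numbers and comments below refer to the arXiv version of that paper.

The first main theorem concerns limited nondeterminism \cite[Theorems 5.5 and 6.4]{K}. A certain problem about $n+1$ sets of size $s$ needs one-way communication $\Omega(ns\log n)$ and formula size $\Omega(n^2s\log n)$ when only $\epsilon s$ bits may be guessed. With $O(s\log n)$ guessed bits, size $O(ns^2\log n)$ is enough. Merely counting subfunctions cannot show this, since it loses a factor $2^r$ with $r$ guessed bits \cite{BGMS}. The proof in \cite{K} constructs a code of sets, classifies families of rows by the positions in which they differ, and applies a Chernoff bound.

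We prove this theorem in full with none of these steps (Theorems \ref{comm} and \ref{nd}). The argument is that a message which certifies many accepted inputs must reveal many entries of Alice's input. It applies to every number $r$ of guessed bits, at the price of a factor $2^{-r/s}$, so $\epsilon$ may be any constant. The closest other work is the tradeoff of Hromkovi\v c and Sauerhoff \cite{HS00} between guessed bits and one-way communication. As we recall it, it has the same shape and concerns a conjunction of index functions. We claim no priority for such a tradeoff. Our point is that Klauck's problem contains a conjunction of index functions, and that one direct count then finishes the proof.

The second main theorem concerns quantum formulae, a model due to Yao \cite{Y93}. Roychowdhury and Vatan \cite{RV} had obtained the Ne\v ciporuk bound for them up to a logarithmic factor. Theorem 6.10 of \cite{K} asserts that this factor can be avoided, even in the presence of random bits that are read repeatedly. In the notation of \S2, it asserts the lower bounds
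\begin{equation}\label{claim}
\Omega\Big(\sum_i \VC(f_i)\Big)\ \text{ for bounded error},\qquad
\Omega\Big(\sum_i D(f_i)\Big)\ \text{ for Las Vegas formulae}.
\end{equation}
Corollary 6.11 there deduces the bound $\Omega(n^2/\log n)$ for indirect storage access.

\emph{We do not prove this second theorem as stated, because both parts of \eqref{claim} and the corollary are false} (Theorem \ref{upper}). We prove \eqref{claim} with each summand divided by its logarithm (Theorem \ref{lower}). For bounded error, this weaker bound also follows from \cite[Theorem 6.9]{K} and \cite{KNR}, and our proof is a direct version of that argument. The counterexample shows that it is optimal. We know of no earlier source for the counterexample or for a valid proof of the Las Vegas bound. Neither lower bound needs programmable gates, interaction or quantum information theory.

Definitions are in \S2, and the one structural lemma is in \S3. Limited nondeterminism is treated in \S4 and quantum formulae in \S5. Open problems are collected in \S6. No proof of a theorem below uses a result of \cite{K}.

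\section{Preliminaries}

Logarithms are binary, and $[n]=\{1,\dots,n\}$.

\subsection{One-way communication and the VC-dimension}

Let Alice hold $x$ and Bob hold $y$. The \emph{rows} of a Boolean function $f(x,y)$ are the functions $f(x,\cdot)$. If there are $R$ distinct rows, put $D(f)=\lceil\log R\rceil$. This is the deterministic one-way communication complexity of $f$. A set $S$ of inputs of Bob is \emph{shattered} if every element of $\{0,1\}^S$ is the restriction of a row. The largest size of a shattered set is $\VC(f)$.

In a nondeterministic one-way protocol with $r$ guessed bits, Alice's message is a function of $x$ and the guess. Bob's decision is a function of $y$ and the message. We require that $f(x,y)=1$ exactly when some guess makes Bob accept. The least possible maximum message length is $N_r(f)$.

Given a partition of the variables of $f$ into blocks, $f_i$ is the problem in which Bob holds block $i$ and Alice holds everything else. Its rows are the subfunctions of $f$ on that block.

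\subsection{Formulae}

A \emph{Boolean formula} is a tree of arbitrary gates of fan-in two. Its size is the number of leaves labelled by variables. A \emph{nondeterministic} formula with $r$ guessed bits has $r$ extra variables, and accepts if some setting of them gives the value $1$. Every function of $k$ bits has a formula of size $O(2^k)$, and so does the function that selects one of $2^k$ data bits by a $k$-bit address. Both follow by branching on one bit at a time.

A \emph{channel} is a completely positive trace-preserving map. The following models are those of \cite{K}.

\begin{definition}
A \emph{generalized quantum formula} is a tree whose gates are channels from at most two qubits to one qubit. Each leaf is an input variable or its own qubit of a fixed auxiliary state, which is a finite mixture of tensor products of one-qubit states. The output is measured in the standard basis. The size is the number of leaves.

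A \emph{pure quantum formula} is a circuit of unitary gates on $O(1)$ qubits each, whose sources are variables or Boolean constants, with at most one path from each source to the output. Its size is the number of sources.

\emph{Bounded error} means error at most $1/3$ on every input. A \emph{Las Vegas} formula for $f$ is a pair $(F_0,F_1)$ such that $F_b$ accepts with probability at least $2/3$ when $f=b$, and never accepts otherwise. Its size is the sum of the two sizes.
\end{definition}

\section{The general lower bound method}

The following is Ne\v ciporuk's contraction of paths, whose quantum form goes back to \cite{RV}. We write $y$ for an assignment to one block and $x$ for an assignment to the other variables.

\begin{lemma}\label{paths}
Suppose that exactly $\ell\ge1$ leaves of a formula $F$ carry variables of the block.
\begin{enumerate}
\item If $F$ is Boolean, it has fewer than $16^\ell$ subfunctions on the block.
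\item If $F$ is a generalized quantum formula, there are functions $P_y(\theta)$, linear in each of $2\ell-1$ one-qubit channels $\theta=(\theta_1,\dots,\theta_{2\ell-1})$, with the following properties. Each $x$ determines a finitely supported random $\theta$ such that, for all $y$, the acceptance probability is $\mathbb E\,P_y(\theta)$. When all channels but one are fixed, $P_y$ has the form $T\mapsto\tr(E\,T(\rho))$, where $\rho$ is a state and $0\le E\le I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark the wires leading from the $\ell$ leaves to the output. Exactly $\ell-1$ gates have two marked inputs, and they cut the marked wires into $2\ell-1$ paths. Fix $x$. In the Boolean case each path now computes one of the four functions of one bit, and these choices determine the subfunction.

In the quantum case, also draw a product state from the auxiliary mixture. The subtrees feeding into the paths then supply fixed qubits in a product state, so path $j$ acts as a channel $\theta_j$ that does not depend on $y$. Let $P_y(\theta)$ be the acceptance probability of the tree formed by the $\ell$ leaves, the $\ell-1$ gates and these channels. Finally, let $\rho$ be the state entering a given path, and let $E$ describe the measurement that the rest of the tree performs on its output.
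\end{proof}

\section{Limited nondeterminism}

\subsection{One-way communication}

\begin{definition}[\cite{K}]
Let $n\ge2$ and $1\le s\le n$. The inputs of $D_{n,s}$ are $s$-element subsets $x_1,\dots,x_{n+1}$ of $[n^3]$. Its value is $1$ if one of them intersects at least $s$ of the others. Bob holds $x_{n+1}$ and Alice holds the rest.
\end{definition}

\begin{theorem}\label{comm}
Every nondeterministic one-way protocol for $D_{n,s}$ with $r$ guessed bits uses at least $n^h$ different messages, where $h=2^{-r/s}ns/2$. In particular, $N_r(D_{n,s})\ge h\log n-1$.
\end{theorem}

\begin{proof}
Identify the universe with $[n]^3$. For a table $A:[n]\times[s]\to[n]$, give Alice the pairwise disjoint sets
\[
x_i=\{(i,j,A(i,j)) : j\in[s]\},\qquad i\in[n].
\]
Call their elements the \emph{true} triples of $A$. Choose $s$ disjoint groups of $\lfloor n/s\rfloor$ indices $i$. Each group has $m=s\lfloor n/s\rfloor\ge n/2$ true triples. A \emph{query} is an input $\{e_1,\dots,e_s\}$ of Bob in which the first coordinate of $e_g$ belongs to group $g$. A query has value $1$ exactly when all its triples are true. So each table has $m^s$ queries of value $1$.

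Alice has at most $2^r$ messages for a given table $A$. Assign to $A$ one of them, $\mu$, on which Bob accepts at least $2^{-r}m^s$ queries. Let $E_g$ be the set of triples that occur as $e_g$ in a query accepted on $\mu$. Then
\[
\sum_{g=1}^s|E_g|\ \ge\ s\Big(\prod_{g=1}^s|E_g|\Big)^{1/s}\ \ge\ s\,m\,2^{-r/s}\ \ge\ h .
\]
The sets $E_g$ are disjoint and depend only on $\mu$. All their elements are true for $A$, because Bob never accepts wrongly. Thus $\mu$ determines at least $h$ entries of $A$, and it is assigned to at most a fraction $n^{-h}$ of all tables.
\end{proof}

For $r=\epsilon s$ with any constant $\epsilon$, this gives $N_r(D_{n,s})=\Omega(ns\log n)$, and hence \cite[Theorem 5.5]{K}.

\subsection{Formula size}

Let $AD_{n,s}$ be $D_{n,s}$ with each set written as an increasing list of binary numbers. Malformed inputs are rejected. There are $\Theta(ns\log n)$ variables.

\begin{theorem}\label{nd}
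Every nondeterministic formula for $AD_{n,s}$ with $r$ guessed bits has size at least
\[
\tfrac18\,2^{-r/s}\,n^2s\log n .
\]
With $O(s\log n)$ guessed bits, size $O(ns^2\log n)$ suffices.
\end{theorem}

\begin{proof}
Give any one list to Bob, and let $\ell\ge1$ be the number of leaves carrying its variables. Alice can make the formula's guess and name the resulting subfunction. By symmetry among the lists, this is a protocol for $D_{n,s}$. Lemma \ref{paths} and Theorem \ref{comm} give $16^\ell\ge n^h$, so $\ell\ge(h\log n)/4$. Sum over the $n+1$ lists.

For the upper bound we guess witnesses as in \cite{K}: indices $i,j_1,\dots,j_s$ and elements $w_1,\dots,w_s$. Two numbers of $O(\log n)$ bits can be compared in size $O(\log n)$. So size $O(ns\log n)$ is enough to check that the input is well formed and that the indices are distinct and in range. For each $l\in[n+1]$ and $k\in[s]$, we also check in size $O(s\log n)$ that $l\in\{i,j_k\}$ implies $w_k\in x_l$.
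\end{proof}

Applying the lower bound to $AD_{n,20s}$ with $r=s$ completes the proof of \cite[Theorem 6.4]{K}. The theorem also shows that size $O(ns^2\log n)$ requires $r\ge s\log(n/s)-O(s)$. For $s\le n^{1-\Omega(1)}$, the number of guessed bits in the upper bound is therefore optimal up to a constant factor.

\section{Quantum formulae}

\subsection{Lower bounds}

The first part of the next theorem rounds the channels, as in \cite[Theorem 6.9]{K}, and then counts. Rounding destroys zero error, so the second part needs another argument. It combines a splitting of the rows, familiar from lower bounds for Las Vegas communication \cite{HS01,K}, with the linear independence argument of R\'onyai, Babai and Ganapathy \cite{RBG} for zero patterns of polynomials.

\begin{theorem}\label{lower}
Let $f$ depend on all its variables, and fix a partition of them. Generalized quantum formulae for $f$ have size
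\[
\Omega\Big(\sum_i\frac{\VC(f_i)}{\log(2+\VC(f_i))}\Big)\ \text{ with bounded error},\qquad
\Omega\Big(\sum_i\frac{D(f_i)}{\log(2+D(f_i))}\Big)\ \text{ if Las Vegas}.
\]
\end{theorem}

\begin{proof}
It suffices to bound the number $\ell\ge1$ of leaves belonging to one block. Let $\sigma_0=I,\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. We describe a one-qubit channel $T$ by the $16$ real coordinates $T_{ab}=\frac12\tr(\sigma_aT(\sigma_b))\in[-1,1]$.

\emph{Bounded error.} In the expansion
\[
\tr(E\,T(\rho))=\sum_{a,b}\tfrac12\tr(E\sigma_a)\tr(\rho\sigma_b)\,T_{ab},
\]
every coefficient has absolute value at most $1$. Cut $[-1,1]^{16}$ into cubes of side $1/(400\ell)$, and choose a representative channel in each cube that contains one. Replacing the channels of Lemma \ref{paths} by their representatives, one at a time, changes $P_y$ by at most $2\ell\cdot16/(400\ell)<1/12$. The rounded tuples define a family $\mathcal G$ of at most $(800\ell)^{32\ell}$ functions of $y$, with values in $[0,1]$.

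Let $S$ be a shattered set of size $d\ge1$. Each $a\in\{0,1\}^S$ is the restriction of a row. Averaging over the random $\theta$ of that row and then rounding gives some $g\in\mathcal G$ with
\[
\frac1d\sum_{y\in S}|g(y)-a_y|\le\frac13+\frac1{12}=\frac12-\frac1{12}.
\]
For fixed $g$ and uniformly random $a$, the summands are independent, lie in $[0,1]$ and have mean $1/2$. By Hoeffding's inequality \cite{H63}, their average is at most $1/2-t$ with probability at most $e^{-2dt^2}$. Hence $(800\ell)^{32\ell}\ge|\mathcal G|\ge e^{d/72}$, which gives the first bound.

\emph{Las Vegas.} Apply Lemma \ref{paths} to $F_0$ and $F_1$. We obtain polynomials $P_{y,0},P_{y,1}$ in at most $32\ell$ real variables altogether, of degree at most $1$ in each. Every row $x$ has a random point $\theta$ such that, for each $y$,
\begin{equation}\label{lv}
P_{y,1-x(y)}(\theta)=0\ \text{ always},\qquad
\Pr[P_{y,x(y)}(\theta)\ne0]\ge1/2 .
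\end{equation}

Suppose there are $R\ge2$ distinct rows. Split them recursively into a binary tree with one row at each leaf, each inner node $u$ dividing its rows according to their value at some input $y_u$. For a node $u$ above $x$, let $q_u$ be the fraction of its rows that go the same way as $x$. Along the path to $x$ we have $\prod_u q_u=1/R$.

Call $u$ \emph{confirmed} for $x$ at $\theta$ if $P_{y_u,x(y_u)}(\theta)\ne0$. By \eqref{lv}, the expected sum of $\log(1/q_u)$ over the unconfirmed nodes of the path is at most $\frac12\log R$. So we can fix a point $\theta_x$ in the support at which the product of $q_u$ over these nodes is at least $R^{-1/2}$.

Now choose a \emph{default} child at every inner node, independently, with probability proportional to its number of rows. Call $x$ \emph{good} if its path departs from the default only at nodes confirmed at $\theta_x$, and at most $2\ln R$ times. The first condition has probability at least $R^{-1/2}$. The number of departures at confirmed nodes is independent of it, and has expectation at most $\sum_u(1-q_u)\le\ln R$. By Markov's inequality, $x$ is good with probability at least $R^{-1/2}/2$. Fix defaults for which at least $\sqrt R/2$ rows are good.

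For good $x$, let $Q_x$ be the product of $P_{y_u,x(y_u)}$ over its departures $u$. Then $Q_x(\theta_x)\ne0$. Draw each default child on the left. If $x'$ lies to the left of $x$, then $x$ departs at the node where their paths separate, and \eqref{lv} for $x'$ gives $Q_x(\theta_{x'})=0$. The matrix $(Q_x(\theta_{x'}))$ is thus triangular with nonzero diagonal, and the $Q_x$ are linearly independent. They have degree at most $2\ln R$ in each variable, so
\[
\sqrt R/2\le(1+2\ln R)^{32\ell}.
\]
This gives the second bound.
\end{proof}

\subsection{A function for which the logarithm is lost}

\begin{definition}
Let $n=2^m$, with $m\ge2$ a power of two. The \emph{indirect storage access} function is $\ISA(U,X,Y)=Y_{X_U}$. Here $Y$ has $n$ bits, $X$ consists of $n/m$ addresses of $m$ bits each, and $U$ has $m-\log m$ bits and selects one of these addresses.
\end{definition}

Make each address in $X$ a block, and put $U$ and $Y$ in one further block. When $U$ selects block $i$, varying $Y$ produces every function of that block. Hence $\VC(f_i)=D(f_i)=n$ for these $n/\log n$ blocks, and both sums in \eqref{claim} are at least $n^2/\log n$.

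\begin{theorem}\label{upper}
$\ISA$ has bounded error quantum formulae of size $O(n^2/\log^2n)$, and Las Vegas quantum formulae of size $O(n^2\log\log n/\log^2n)$. This holds in both the pure and the generalized model. Thus both bounds in \eqref{claim} are false.
\end{theorem}

We will store many bits of $Y$ in one rotation angle and read a chosen bit by multiplying the angle by an integer. The task is to perform this multiplication without repeating the rotation.

Let $R(\varphi)$ be the rotation of the real plane by $\pi\varphi$, and let $Z=\operatorname{diag}(1,-1)$. A \emph{program} is a sequence of gates on one qubit. Each gate is either a fixed rotation or $Z^b$, where $b$ is given by a Boolean formula. The \emph{cost} is the total size of these formulae. This is a variant of the one-qubit model of \cite{CKP}. A \emph{program for} a real function $\varphi$ of the input has product $R(\varphi)$ on every input. Started in $|0\rangle$, it accepts with probability $\sin^2\pi\varphi$.

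A program of cost $C\ge1$ gives a quantum formula of size $O(C)$. Evaluate each $b$ on fresh qubits, use the result once to control $Z$, and discard it. In the pure model a Boolean gate $g$ becomes the unitary $|u,v,w\rangle\mapsto|u,v,w\oplus g(u,v)\rangle$ with $w=0$. In the generalized model it becomes the channel that measures its two inputs and outputs the value of $g$.

We build programs by two rules:
\begin{equation}\label{rules}
R(\varphi)R(\psi)=R(\varphi+\psi),\qquad Z^bR(\varphi)Z^b=R((-1)^b\varphi).
\end{equation}
The next lemma is the standard construction of a uniformly controlled rotation \cite{MVBS}.

\begin{lemma}\label{ucr}
For each $z\in\{0,1\}^k$, let $\varphi_z$ be a real linear form in the bits $Y_1,\dots,Y_M$. There is a program for $\varphi_z(Y)$ with at most $2^{k+1}-2$ reads of bits of $z$ and at most $2^{k+1}M$ reads of bits of $Y$.
\end{lemma}

\begin{proof}
For $k=0$, use $\alpha Y_j=\alpha/2-(-1)^{Y_j}\alpha/2$, which takes two reads of $Y_j$. For $k>0$, write $z=(z',b)$ and
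\[
\varphi_z=\frac{\varphi_{z'0}+\varphi_{z'1}}2+(-1)^b\,\frac{\varphi_{z'0}-\varphi_{z'1}}2 .
\]
By \eqref{rules}, this takes two programs for $k-1$ and two reads of $b$.
\end{proof}

The multiplication will come from the lines of an affine plane. They give many disjoint ways to recover one stored value, as in codes with disjoint recovery sets \cite{FVY}. Gaining a logarithm by forming large coefficients from small ones is familiar from coin weighing \cite{L65}.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $n$ be large. Take an integer $1\le K\le\log n$, positive integers $c_1,\dots,c_K\le n^{1/5}$, and reals $\beta_1,\dots,\beta_K$, all to be chosen below.

\emph{Storing the data.} Split the address $X_U$ into halves $(w,z)$, each with $\nu=\sqrt n$ possible values. By Bertrand's postulate there is a prime $p$ with $\nu\le p^2K=O(\nu)$. It satisfies $n^{1/5}\le p=O(n^{1/4})$. Give each $w$ its own pair $(P,t)\in\mathbb F_p^2\times[K]$. Write $Y_{P,t,z}$ for $Y_{w,z}$, and set it to $0$ for unused pairs. For the $p^2$ points $P$ and the $p^2$ nonvertical lines $L$ of $\mathbb F_p^2$, put
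\[
v_P(z)=\sum_{u=1}^K\beta_uY_{P,u,z},\qquad v_L(z)=\sum_{P\in L}v_P(z).
\]
We construct a program for $\varphi=c_tv_P(z)$, where $(P,t)$ is the pair of $w$.

\emph{Multiplying.} Since $c_t\le p$, we can fix $c_t$ distinct nonvertical lines $L_1,\dots,L_{c_t}$ through $P$. They meet only in $P$, so
\[
c_tv_P=\sum_{j=1}^{c_t}v_{L_j}\ -\sum_{P'\in(L_1\cup\dots\cup L_{c_t})\setminus\{P\}}v_{P'} .
\]
Thus $\varphi=\sum_J\varepsilon_J(w)v_J(z)$, where $J$ runs over the $2p^2$ points and lines, and $\varepsilon_J(w)\in\{-1,0,1\}$. Choose Boolean functions $b_J,b'_J$ of $w$ with
\[
\varepsilon_J(w)=\tfrac12\big((-1)^{b_J(w)}+(-1)^{b'_J(w)}\big).
\]
By \eqref{rules}, term $J$ is implemented by two copies of a program for $v_J(z)/2$, conjugated by $Z^{b_J}$ and $Z^{b'_J}$ respectively.

\emph{Counting the cost.} The functions $b_J,b'_J$ have formulae of size $O(\nu)$. Over all $z$, the form $v_J$ involves at most $pK\nu$ bits of $Y$. By Lemma \ref{ucr}, term $J$ therefore makes $O(\nu)$ reads of address bits and $O(pK\nu^2)$ reads of $Y$. The totals are
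\[
O(p^2\nu)=O(n/K)\qquad\text{and}\qquad O(p^3K\nu^2)=O(p\nu^3)=O(n^{7/4}).
\]
Each bit of the address $X_U$ is selected by $U$ from $n/\log n$ bits of $X$, so it has a formula of size $O(n/\log n)$. Substituting these formulae gives total cost
\begin{equation}\label{cost}
O\Big(\frac{n^2}{K\log n}+n^{7/4}\Big).
\end{equation}

\emph{Bounded error.} Take $K=\lfloor(\log n)/10\rfloor$, $c_t=4^t$ and $\beta_t=4^{-t}/2$. The terms of $\varphi$ with $u<t$ are integers, and those with $u>t$ sum to some $\delta\in[0,1/6]$. Hence
\[
\varphi\equiv\tfrac12Y_{w,z}+\delta\pmod 1 .
\]
The acceptance probability is at most $1/4$ if $Y_{w,z}=0$, and at least $3/4$ otherwise. By \eqref{cost}, the size is $O(n^2/\log^2n)$.

\emph{Las Vegas.} Let $q_1,\dots,q_K$ be the first $K$ odd primes, with $K$ maximal subject to $Q=q_1\cdots q_K\le n^{1/5}$. Chebyshev's bound $q_K=O(K\log K)$ gives $K=\Omega(\log n/\log\log n)$. Take $c_t=Q/q_t$ and $\beta_t=a_t/q_t$, where the integer $a_t$ solves $a_tc_t\equiv(q_t-1)/2\pmod{q_t}$. Now every term with $u\ne t$ is an integer, so
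\[
\varphi\equiv\frac{q_t-1}{2q_t}\,Y_{w,z}\pmod1 .
\]
The acceptance probability is $0$ if $Y_{w,z}=0$, and $\cos^2(\pi/(2q_t))\ge3/4$ otherwise. This gives $F_1$, and negating the bits of $Y$ gives $F_0$. By \eqref{cost}, both have the stated size.
\end{proof}

\begin{corollary}
The least size of a generalized quantum formula for $\ISA$ with bounded error is $\Theta(n^2/\log^2n)$. The first bound of Theorem \ref{lower} is therefore optimal up to a constant factor.
\end{corollary}

\begin{proof}
Combine Theorems \ref{lower} and \ref{upper}.
\end{proof}

\subsection{The gap in the earlier proof}

The proof of \eqref{claim} rests on \cite[Lemma 5.13]{K}. That lemma says that Alice must send $\Omega(\VC(f))$ qubits even in an interactive protocol, provided she learns nothing about Bob's input. Its proof obtains, for each fixed $x$, a unitary on Bob's side that turns the state for $y$ into the state for $y'$. But this unitary may depend on $x$, so Bob need not be able to apply it.

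The lemma itself is refuted by Le Gall's later protocol for private information retrieval \cite{LG}. That protocol computes the index function, which has VC-dimension $n$, exactly and with $O(\sqrt n)$ qubits. For each $x$, Alice's state is independent of Bob's input throughout.

\section{Conclusions}

The theorem on limited nondeterminism follows from one application of the inequality of the means. The quantum theorem holds with the loss of a logarithm, and fails without it. Since probabilistic formulae for $\ISA$ do need size $\Omega(n^2/\log n)$ \cite[Corollary 3.7]{K}, Theorem \ref{upper} separates quantum from probabilistic formula size by a factor $\Omega(\log n)$. A separation of these two models was the second open problem of \cite{K}.

The following questions remain.
\begin{enumerate}
\item The Las Vegas quantum formula size of $\ISA$ lies between $\Omega(n^2/\log^2n)$ and $O(n^2\log\log n/\log^2n)$. What is its order?
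\item Corollary 6.12 of \cite{K} uses \eqref{claim} to obtain the Las Vegas bound $\Omega(N^{3/2})$ for a matrix product function on $N$ variables. With Theorem \ref{lower} in its place one gets $\Omega(N^{3/2}/\log N)$. Is the logarithm needed for that function?
\item Can quantum formulae be smaller than probabilistic ones by more than a logarithmic factor?
\end{enumerate}

\end{document}
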